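\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\Large A short proof of the two-sided exit identities\\
for L\'evy-Lamperti processes}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chaumont, Kyprianou and Pardo found the exit law from an interval for the
three L\'evy processes that underlie killed and conditioned stable processes.
They deduced it from Rogozin's formula for stable processes. We prove these
identities, Rogozin's formula included, directly from the stable generator.
One application of Cauchy's theorem shows that a certain difference quotient
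is harmonic, and optional stopping then gives the Stieltjes transform of the
exit law. The same argument covers every index $\alpha\in(0,2)$, with
two-sided or one-sided jumps.

\medskip
\noindent{\sc Key words and phrases}: Stable processes, Lamperti
representation, first exit time, harmonic function, Stieltjes transform.

\medskip
\noindent MSC subject classifications: 60G18, 60G51, 60G52.
\end{abstract}

\section{Introduction}

Many questions about ruin, queues and barrier options come down to finding
where a L\'evy process lands when it first leaves an interval. If the process
jumps in both directions, a closed formula is seldom available. Chaumont,
Kyprianou and Pardo \cite{CKP} gave such formulae for the processes
$\xi^\uparrow$, $\xi^*$ and $\xi^\downarrow$ of Caballero and Chaumont
\cite{CC}. Their proof is a change of measure and of time applied to Rogozin's
formula \cite{Ro} for the exit law of a stable process, so the difficulty lies
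in that formula.

The symmetric case of Rogozin's formula goes back to Blumenthal, Getoor and Ray
\cite{BGR} and Widom \cite{Wi}. We know of three approaches to the general
case. Rogozin starts from the overshoot law for a half-line, itself a result
of fluctuation theory, and solves a coupled pair of integral equations.
Kyprianou \cite[Section II.2]{Ky}, following Kyprianou and Watson \cite{KW},
uses the explicit Wiener--Hopf factorisation of $\xi^*$. Profeta and Simon
\cite{PS} solve an Abel equation by means of hypergeometric identities and a
uniqueness theorem for potentials. They reach $\alpha=1$ and one-sided jumps
by continuity in the Skorokhod topology.

The proof below needs no fluctuation theory, integral equations, special
functions or limits in the parameters. It rests on one observation. Let $X$ be
$\alpha$-stable, let $\rho$ be the probability that an increment is negative,
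and put
\[
f(y)=(r-y)_+^{\alpha(1-\rho)}(y-l)_+^{\alpha\rho}.
\]
Then, for each $z\in(l,r)$,
\[
\frac{f(X_t)-f(z)}{X_t-z}\quad
\mbox{\it is a bounded martingale until $X$ leaves $(l,r)$.}
\]
At the exit time $f(X_t)$ vanishes, so optional stopping gives the Stieltjes
transform of the exit law.

The identities we obtain are those of \cite{Ro} and \cite{CKP}, and the final
passage from $X$ to the three L\'evy processes follows \cite{CKP}. Our
contribution is the martingale and its verification, which we have not seen
elsewhere. The tools are classical. Fractional derivatives have long been
written as contour integrals \cite{SKM}, and cancelling phases on the real
axis with a product of two powers goes back to Carleman's work on Abel's
equation \cite{Ca}. The function $f$ is a multiple of the mean exit time
\cite{PS}. The closest relative of Lemma \ref{key} known to us is due to
Ervin, Heuer and Roop \cite{EHR}, who show that two-sided fractional
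derivatives map $f$ times a polynomial to a polynomial.

Section 2 fixes the notation and states the standard facts that we use.
Section 3 derives the exit law, first for the stable process and then for
$\xi^\uparrow$, $\xi^*$ and $\xi^\downarrow$. The results of \cite{CKP} on
hitting points and on exponential functionals are not discussed here.

\section{Preliminaries on stable and L\'evy-Lamperti processes}

Let $(X,\mathbf{P}_x)$ be a strictly stable L\'evy process of index
$\alpha\in(0,2)$, started at $x$, whose paths are not monotone. Put
\[
\rho=\mathbf{P}_0(X_1<0),\qquad a=\alpha(1-\rho),\qquad b=\alpha\rho .
\]
Then $a+b=\alpha$ and $a,b\in(0,1]$. There are no positive jumps exactly when
$a=1$, and no negative jumps exactly when $b=1$.

We use the usual parametrisation by $(\alpha,\rho)$; see
\cite[Section VIII.1]{Be} and \cite[Section 1]{PS}. After a linear change of
time, which affects no exit law, the L\'evy density is
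\[
\nu(w)=|w|^{-1-\alpha}\big(\sin(\pi a)\mathbf{1}_{\{w>0\}}
+\sin(\pi b)\mathbf{1}_{\{w<0\}}\big),
\]
and the generator is
\begin{equation}\label{gen}
\cL g(x)=\lim_{\eps\downarrow0}\Big\{\int_{|w|>\eps}
\big(g(x+w)-g(x)\big)\nu(w)\,\ud w+d_\eps\, g'(x)\Big\}.
\end{equation}
Here
\[
d_\eps=\frac{\sin\pi a-\sin\pi b}{1-\alpha}\,\eps^{1-\alpha}
\quad\mbox{if }\alpha\ne1,\qquad
d_\eps=-\pi\cos\pi a\quad\mbox{if }\alpha=1 .
\]
This is the L\'evy--Khintchine form with drift $d_1$, because
$d_\eps=d_1-\int_{\eps<|w|\le1}w\nu(w)\,\ud w$. It makes sense for any bounded
measurable $g$ that is $C^2$ near $x$. If $g$ is smooth and bounded, with
bounded derivatives, then $g(X_t)-\int_0^t\cL g(X_s)\,\ud s$ is a martingale.

Next we recall the three processes of \cite{CC}. Let $T=\inf\{t:X_t\le0\}$.
For $\gamma\in\{b,0,b-1\}$ the function $x^\gamma$ is excessive for $X$ killed
at $T$. The corresponding Doob transform $\mathbb{P}^{\gamma}_x$, $x>0$, is
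absorbed at $0$ at its lifetime $S\le\infty$, and is defined by
\begin{equation}\label{doob}
\mathbb{P}^{\gamma}_x(\Lambda,\ t<S)
=x^{-\gamma}\,\mathbf{E}_x\big[X_t^\gamma;\ \Lambda,\ t<T\big],
\qquad \Lambda\in\mathcal{F}_t .
\end{equation}
As for every Doob transform, (\ref{doob}) remains true when $t$ is replaced by
a stopping time \cite[Chapter 11]{CW}. The choices $\gamma=b$, $0$ and $b-1$
give the stable process conditioned to stay positive, killed at $T$, and
conditioned to hit $0$ continuously.

These three processes are self-similar. By Lamperti's theorem \cite{La}, under
$\mathbb{P}^\gamma_1$ we have
\begin{equation}\label{lamp}
X_t=\exp\xi_{A(t)},\qquad A(t)=\int_0^tX_s^{-\alpha}\,\ud s,\qquad t<S,
\end{equation}
where $\xi$ is a possibly killed L\'evy process, started at $0$, with lifetime
$A(S)$. We write $P$ for its law. For $\gamma=b$, $0$ and $b-1$, the process
$\xi$ is by definition $\xi^\uparrow$, $\xi^*$ and $\xi^\downarrow$
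respectively. Its passage times are
\[
T_u^+=\inf\{t:\xi_t\ge u\},\qquad T_v^-=\inf\{t:\xi_t\le v\},
\]
each taken to be infinite if the passage does not occur during the lifetime.

\section{Exit laws for L\'evy-Lamperti processes: intervals}

Fix a bounded interval $I=(l,r)$ and let $\sigma=\inf\{t:X_t\notin I\}$. This
time is $\mathbf{P}_x$-a.s.\ finite, since by scaling
$\mathbf{P}_x(\sigma>t)\le\mathbf{P}_0(|X_1|\le(r-l)t^{-1/\alpha})\to0$.

\subsection{Calculations for the stable process}

Let $D$ be the complex plane cut along $(-\infty,l]$ and $[r,\infty)$. With
principal branches, put
\[
F(z)=(r-z)^a(z-l)^b,\qquad k(w)=e^{i\pi a}w^{-1-\alpha}.
\]
The function $F$ is holomorphic without zeros on $D$, and is positive on $I$.
On the cuts, $F$ and $k$ will denote the limits from the upper half-plane.
Their phases on the real axis are
\begin{equation}\label{phase}
\frac{F(y)}{|F(y)|}=\begin{cases}e^{-i\pi a},&y>r,\\ e^{i\pi b},&y<l,\end{cases}
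\qquad\quad
\frac{k(w)}{|k(w)|}=\begin{cases}e^{i\pi a},&w>0,\\ -e^{-i\pi b},&w<0.\end{cases}
\end{equation}
Consequently, for real $w\neq0$ and $x\in I$,
\begin{equation}\label{real}
\im k(w)=\nu(w),\qquad\mbox{and}\qquad
F(x+w)k(w)\ \mbox{ is real if }x+w\notin I .
\end{equation}

\begin{lemma}\label{key}
Fix $z\in I$ and define, for real $y$,
\[
g(y)=\frac{F(y)\mathbf{1}_I(y)-F(z)}{y-z},\qquad g(z)=F'(z).
\]
Then $\cL g=0$ on $I$.
\end{lemma}

\begin{proof}
The function $G(y)=(F(y)-F(z))/(y-z)$ is holomorphic on $D$, continuous on the
closed upper half-plane, and equal to $g$ on $I$. Fix $x\in I$ and a small
$\eps>0$. Let $C_\eps$ be the upper semicircle from $-\eps$ to $\eps$, and put
\[
H(w)=\big(G(x+w)-G(x)\big)k(w).
\]
At infinity $H(w)=O(|w|^{-2}+|w|^{-1-\alpha})$, so Cauchy's theorem in the
upper half-plane gives
\begin{equation}\label{cauchy}
\int_{w\in\mathbb{R},\,|w|>\eps}H(w)\,\ud w+\int_{C_\eps}H(w)\,\ud w=0 .
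\end{equation}

We take imaginary parts. On the real axis, $G(y)-g(y)$ is zero in $I$ and
equals $F(y)/(y-z)$ outside $I$. Hence, by (\ref{real}),
\[
\im H(w)=\big(g(x+w)-g(x)\big)\nu(w),\qquad w\in\mathbb{R}\setminus\{0\}.
\]
On $C_\eps$ we have $H(w)=g'(x)\,wk(w)+O(\eps^{1-\alpha})$. The integral of
$wk(w)$ along $C_\eps$ is $\eps^2(k(\eps)-k(-\eps))/(1-\alpha)$ if
$\alpha\ne1$, and $-i\pi e^{i\pi a}$ if $\alpha=1$. In both cases its
imaginary part is $d_\eps$. Thus (\ref{cauchy}) says that the expression in
braces in (\ref{gen}) is $O(\eps^{2-\alpha})$, and so $\cL g(x)=0$.
\end{proof}

\begin{proposition}\label{stieltjes}
For $x\in I$ and $z\in D\setminus\{x\}$,
\begin{equation}\label{m}
m(z):=\mathbf{E}_x\Big[\frac1{X_\sigma-z}\Big]
=\frac1{z-x}\Big(\frac{F(x)}{F(z)}-1\Big).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are holomorphic in $z$, so we may assume that $z\in I$. The
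function $g$ of Lemma \ref{key} is smooth on $I$ and vanishes at infinity. It
is continuous on $\mathbb{R}$ because $F(l)=F(r)=0$.

Let $g_\delta$ be the convolution of $g$ with a smooth probability density
supported in $[-\delta,\delta]$. By Fubini's theorem and Lemma \ref{key},
$\cL g_\delta=0$ on $(l+\delta,r-\delta)$. If $\sigma_\delta$ is the exit time
from this smaller interval, optional stopping gives
$g_\delta(x)=\mathbf{E}_x[g_\delta(X_{\sigma_\delta})]$.

Let $\delta\downarrow0$ along a sequence. Then $g_\delta\to g$ uniformly, and
$\sigma_\delta$ increases to some $\sigma'\le\sigma$. By
quasi-left-continuity, $X_{\sigma_\delta}\to X_{\sigma'}$ a.s. This limit lies
outside $I$, so $\sigma'=\sigma$. Bounded convergence now gives
\[
\frac{F(x)-F(z)}{x-z}=g(x)=\mathbf{E}_x[g(X_\sigma)]=-F(z)\,m(z),
\]
which is (\ref{m}).
\end{proof}

Inverting this transform gives Rogozin's formula.

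\begin{corollary}\label{rogozin}
Let $x\in I$. Under $\mathbf{P}_x$, the law of $X_\sigma$ has the following
density on $\mathbb{R}\setminus[l,r]$:
\[
\frac{(r-x)^a(x-l)^b}{\pi\,|y-r|^a\,|y-l|^b\,|y-x|}\times
\begin{cases}\sin\pi a,&y>r,\\ \sin\pi b,&y<l.\end{cases}
\]
The masses at the endpoints are
\[
\mathbf{P}_x(X_\sigma=r)=\mathbf{1}_{\{a=1\}}\Big(\frac{x-l}{r-l}\Big)^{b},
\qquad
\mathbf{P}_x(X_\sigma=l)=\mathbf{1}_{\{b=1\}}\Big(\frac{r-x}{r-l}\Big)^{a}.
\]
\end{corollary}

\begin{proof}
The function $y\mapsto\pi^{-1}\im m(y+i\eta)$ is the convolution of the law of
$X_\sigma$ with the Cauchy density of scale $\eta$. It therefore converges
weakly to that law as $\eta\downarrow0$. By (\ref{m}) it also converges,
locally uniformly on $\mathbb{R}\setminus[l,r]$, to
\[
\frac{F(x)}{\pi(y-x)}\,\im\frac1{F(y)} .
\]
By (\ref{phase}), this is the stated density. By dominated convergence, the
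masses at $r$ and $l$ are $\lim_{z\uparrow r}(r-z)m(z)$ and
$\lim_{z\downarrow l}(l-z)m(z)$. Both limits are read off from (\ref{m}).
\end{proof}

\subsection{Calculations for $\xi^\uparrow$, $\xi^*$ and $\xi^\downarrow$}

The next statement contains Theorems 2, 3 and 4 of \cite{CKP}, in the
numbering of the preprint of August 2007. It includes the cases of one-sided
jumps, which are treated there as limits. Recall that $a=\alpha(1-\rho)$ and
$b=\alpha\rho$.

\begin{theorem}\label{main}
Let $(\xi,\gamma)$ be $(\xi^\uparrow,b)$, $(\xi^*,0)$ or
$(\xi^\downarrow,b-1)$, and let $-\infty<v<0<u<\infty$. For $\theta>0$,
\begin{align*}
&P\big(\xi_{T_u^+}-u\in\ud\theta;\ T_u^+<T_v^-\big)\\
&\qquad=\frac{\sin\pi a}{\pi}\,
\frac{(e^u-1)^a(1-e^v)^b\,(e^{u+\theta})^{\gamma+1}}
{(e^{u+\theta}-e^u)^a(e^{u+\theta}-e^v)^b(e^{u+\theta}-1)}\,\ud\theta,\\[1ex]
&P\big(v-\xi_{T_v^-}\in\ud\theta;\ T_v^-<T_u^+\big)\\
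&\qquad=\frac{\sin\pi b}{\pi}\,
\frac{(e^u-1)^a(1-e^v)^b\,(e^{v-\theta})^{\gamma+1}}
{(e^u-e^{v-\theta})^a(e^v-e^{v-\theta})^b(1-e^{v-\theta})}\,\ud\theta .
\end{align*}
The masses of these two measures at $\theta=0$ are, respectively,
\[
\mathbf{1}_{\{a=1\}}\,e^{\gamma u}\Big(\frac{1-e^v}{e^u-e^v}\Big)^b
\qquad\mbox{and}\qquad
\mathbf{1}_{\{b=1\}}\,e^{\gamma v}\Big(\frac{e^u-1}{e^u-e^v}\Big)^a .
\]
In particular, both masses vanish when there are jumps of both signs.
\end{theorem}

\begin{proof}
Take $I=(e^v,e^u)$ and $x=1$, and let $\tau=T_u^+\wedge T_v^-$. The time
change in (\ref{lamp}) is continuous and strictly increasing. Hence
$\tau<\infty$ exactly when $\sigma<S$, and in that case
$e^{\xi_\tau}=X_\sigma$. Under $\mathbf{P}_1$, the event $\{\sigma<T\}$ is
$\{X_\sigma>0\}$. So (\ref{doob}), applied at time $\sigma$, gives
\[
P\big(e^{\xi_\tau}\in\ud y;\ \tau<\infty\big)
=y^\gamma\,\mathbf{P}_1(X_\sigma\in\ud y),\qquad y>0 .
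\]
Now insert Corollary \ref{rogozin}, and substitute $y=e^{u+\theta}$ or
$y=e^{v-\theta}$, for which $|\ud y|=y\,\ud\theta$.
\end{proof}

In the second formula for $\xi^\downarrow$, the preprint version of \cite{CKP}
has the factor $\sin\pi\alpha(1-\rho)$. This is a misprint for
$\sin\pi\alpha\rho$.

The laws for a half-line are a consequence of the theorem.

\begin{corollary}
In the setting of Theorem \ref{main}, for $\theta>0$,
\begin{align*}
P\big(\xi_{T_u^+}-u\in\ud\theta;\ T_u^+<\infty\big)
&=\frac{\sin\pi a}{\pi}\,
\frac{(e^u-1)^a\,(e^{u+\theta})^{\gamma+1-b}}
{(e^{u+\theta}-e^u)^a(e^{u+\theta}-1)}\,\ud\theta,\\
P\big(v-\xi_{T_v^-}\in\ud\theta;\ T_v^-<\infty\big)
&=\frac{\sin\pi b}{\pi}\,
\frac{(1-e^v)^b\,(e^{v-\theta})^{\gamma+1}}
{(e^v-e^{v-\theta})^b(1-e^{v-\theta})}\,\ud\theta .
\end{align*}
The masses at $\theta=0$ are $\mathbf{1}_{\{a=1\}}e^{(\gamma-b)u}$ and
$\mathbf{1}_{\{b=1\}}e^{\gamma v}$ respectively.
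\end{corollary}

\begin{proof}
Let $v\downarrow-\infty$ in the first formula of the theorem, and
$u\uparrow\infty$ in the second. The events and the densities increase, so
monotone convergence applies.
\end{proof}

\end{document}
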